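# A short proof of the Dinis–Edmundo theorem on definable Skolem functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinis and Edmundo characterized the o-minimal structures with definable Skolem functions in terms of definable families of group-intervals. We give a short proof. A definable function $m$ with $x<m(x,y)<y$ is strictly increasing in both variables near all but finitely many points of the diagonal. The function $m(x,m(y,b))$ then witnesses non-triviality. This replaces the analysis of families of curves in the original proof. The same lemma proves the converse, where it also fills a gap in the original argument.

## 1. Introduction

Let $M$ be an o-minimal structure whose order is dense without endpoints, and let $P\preceq M$ be the prime model. *Definable* allows parameters. An *interval* is a nonempty open interval with endpoints in $M\cup\{\pm\infty\}$. Definability of objects involving $\pm\infty$ is understood by cases. Ordered pairs are written $\langle x,y\rangle$. The following definitions are those of [DE].

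The structure $M$ has *definable Skolem functions* if every definable family $\{X_t\}_{t\in T}$ of nonempty subsets of $M^k$ has a definable $h:T\to M^k$ with $h(t)\in X_t$. It has *definable choice* if $h$ can be taken with $h(t)=h(t')$ whenever $X_t=X_{t'}$.

A point $a$ is *non-trivial* if, for some interval $I\ni a$, there is a definable continuous function $I\times I\to M$ that is strictly monotone in each variable. Otherwise $a$ is *trivial*.

A *group-interval* is an interval $I=(-b,b)$ with an element $0$ and a definable continuous partial operation $+$, with values in $I$, such that:

- where defined, $+$ is commutative, associative and strictly increasing in each variable;
- for $x>0$, the map $z\mapsto x+z$ has a domain of the form $(-b,r(x))$, and it tends to $b$ as $z\to r(x)^-$;
- every $x\in I$ has an inverse $-x$ and satisfies $\lim_{z\to0}(x+z)=x$.

We use one more notion. A *selector* is a definable function $m$ with $x<m(x,y)<y$ for all $x<y$ in $M\cup\{\pm\infty\}$.

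**Theorem.** *The following are equivalent.*

**(0)** *$M$ has a selector.*

**(1)** *$M$ has definable Skolem functions.*

**(2)** *After naming finitely many elements of $P$, there is a finite collection $\mathcal Y$ of $\emptyset$-definable intervals such that:*

- *$M\setminus\bigcup\mathcal Y$ is a finite set of trivial points, each defined over $\emptyset$;*
- *each $Y\in\mathcal Y$ is the union of a uniformly $\emptyset$-definable family of group-intervals, each with a fixed positive element, parametrized by the endpoints of the intervals;*
- *each $Y\in\mathcal Y$ has a fixed $\emptyset$-definable element.*

**(3)** *$M$ has definable choice.*

### Previous work

The equivalence of (1), (2) and (3) is the main theorem of Dinis and Edmundo [DE, Theorem 1.1]. Theirs is the only earlier proof I know of. Its main task is to show that (1) leaves only finitely many trivial points. This takes eleven lemmas (§§4–5), followed by Proposition 6.1 and Lemma 6.3. It uses normal families of curves, a characterization of trivial structures by such families, and a unary cell decomposition theorem.

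The passage from a selector to choice is the classical argument for ordered groups [vdD, Ch. 6, §1]. Schoutens [S] isolates essentially condition (0) under the name "definable barycenters". Hrushovski and Pillay [HP, Appendix] obtain Skolem functions from local groups under different hypotheses. In Section 5 we follow their strategy of adding one element to a model.

### What is new

1. Lemma 1 and Corollary 2 prove that there are finitely many trivial points, using one cell decomposition of the plane. They replace all the material from [DE] just listed.
2. Parameters are named only once. The parameters of a selector suffice for all of (2).
3. Lemma 1 also gives a complete proof that (2) implies (3). The proof in [DE] assumes that a certain infimum is attained, which can fail (Remark A).

### Results quoted

We work in a sufficiently saturated $\mathbb U\succeq M$. Parameter sets are small, and a *model* is a small elementary substructure of $\mathbb U$.

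We use the basic theory of o-minimality [PiS, KPS, vdD]: $\mathbb U$ is o-minimal, the monotonicity and cell decomposition theorems hold over any parameter set, and $\operatorname{dcl}$ satisfies exchange. We use no result of [DE], and only one further theorem.

**Fact** (Peterzil–Starchenko [PeS, Theorem 1.1]). *Every non-trivial $a\in\mathbb U$ lies in an infinite convex type-definable subset of $\mathbb U$ that is a divisible ordered abelian group, under $<$ and the restriction of a definable operation.*

After translating the group law, we may take $a$ to be the zero. The intervals $(-p,p)$ of this group then show that *$a$ lies in arbitrarily small group-intervals*. The original proof also quotes [PeS] for this step. The step cannot be avoided, because the Theorem implies that non-trivial points lie in group-intervals (Remark C).

## 2. The equivalence of (0), (1) and (3)

Clearly (3) implies (1). For (1)⇒(0), take Skolem functions for the families of bounded intervals, left rays and right rays, and let $m(-\infty,+\infty)$ be any point.

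For (0)⇒(3), we assign a point $e(X)\in X$ to each nonempty definable set $X$. First let $X\subseteq M$. Put $e(X)=\min X$ if this exists. Otherwise put
$$e(X)=m(\alpha,\beta),\qquad \alpha=\inf X,\quad \beta=\sup\{y>\alpha:(\alpha,y)\subseteq X\}.$$
For $X\subseteq M^{k+1}$, let $p=e(\pi X)$, where $\pi$ is the projection to $M^k$. Put $e(X)=\langle p,e(X_p)\rangle$, where $X_p$ is the fibre over $p$.

For a definable family, $t\mapsto e(X_t)$ is definable and depends only on the set $X_t$. This proves (3). The choice function needs no parameters beyond those of $m$ and of the family.

## 3. The key lemma

**Lemma 1.** *Let $m:\mathbb U^2\to\mathbb U$ be $A$-definable. There is a finite set $F\subseteq\operatorname{dcl}(A)$ with the following property.*

*Suppose that $a\notin F$ and that $a<m(a,y)<y$ for all $y>a$ close enough to $a$. Then there are an $A$-definable interval $J\ni a$ and an $A$-definable continuous function $f$ on $J$, possibly the constant $+\infty$, with $f(x)>x$, such that on the open cell*
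$$C=\{\langle x,y\rangle: x\in J,\ x<y<f(x)\}$$
*the function $m$ is continuous, is strictly increasing in each variable, and satisfies $x<m(x,y)<y$.*

*Proof.* Let $B=\{\langle x,y\rangle:x<m(x,y)<y\}$. For $i=1,2$, let $D_i$ be the set of points at which $m$, as a function of its $i$-th variable alone, is locally strictly increasing.

Take an $A$-definable cell decomposition of $\mathbb U^2$ that partitions $B$, $D_1$, $D_2$ and the diagonal, with $m$ continuous on each cell. Refine the induced decomposition of the first axis so that all functions bounding the cells are weakly monotone. Let $F$ be the set of division points on this axis.

Given $a$ as in the statement, let $J$ be the interval of the decomposition that contains it. Let $C$ be the cell over $J$ immediately above the diagonal, and let $f$ be its upper boundary. The cell $C$ meets $B$, so $C\subseteq B$. Since $f$ is monotone, the horizontal sections of $C$ are convex, as are the vertical ones.

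Choose $y\in J$ with $a<y<f(a)$, and put $z=m(a,y)$. Both $f(a)$ and $f(y)$ exceed $y$, so $f(z)$ does too. Hence $\langle a,z\rangle$, $\langle a,y\rangle$ and $\langle z,y\rangle$ lie in $C\subseteq B$, and
$$m(a,z)\;<\;z=m(a,y)\;<\;m(z,y).$$
By continuity and the monotonicity theorem, $m$ is strictly increasing on part of the segment $\{a\}\times[z,y]$, and on part of the segment $[a,z]\times\{y\}$. So $C$ meets both $D_1$ and $D_2$, and is therefore contained in both.

Thus $m$ is locally strictly increasing along each horizontal or vertical section of $C$. By the monotonicity theorem again, it is strictly increasing along each. ∎

**Corollary 2.** *If there is a $\emptyset$-definable selector, then $\mathbb U$ has only finitely many trivial points, and they lie in $\operatorname{dcl}(\emptyset)$.*

*Proof.* Extend the selector by $m(x,y)=x$ for $x\ge y$, and apply Lemma 1 with $A=\emptyset$. Let $a\notin F$ and fix $b\in(a,f(a))$. Both $\langle a,b\rangle$ and $\langle a,m(a,b)\rangle$ lie in the open set $C$. Hence, for $x$ and $y$ in a small interval around $a$, the function
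$$\langle x,y\rangle\longmapsto m\bigl(x,m(y,b)\bigr)$$
is continuous and strictly increasing in each variable. So $a$ is non-trivial. ∎

## 4. Proof that (0) implies (2)

Being a selector is a first-order condition on the parameters in its definition. Since $P\preceq M$, some selector $m$ is defined over a finite tuple from $P$. Name this tuple. By Section 2, every $\emptyset$-definable family of nonempty sets now has a $\emptyset$-definable choice function.

By Corollary 2, removing the trivial points from $\mathbb U$ leaves a finite collection $\mathcal Y$ of $\emptyset$-definable intervals. Each $Y=(\alpha,\beta)\in\mathcal Y$ contains the $\emptyset$-definable point $m(\alpha,\beta)$.

Fix $Y\in\mathcal Y$. For a pair of endpoints $w=\langle w_1,w_2\rangle$, write $I_w=(w_1,w_2)$. For a formula $\varphi(x,y,z;u)$, let $S_\varphi(w)$ be the set of tuples $\langle u,o,p\rangle$ such that $\varphi(x,y,z;u)$ defines a group-interval operation on $I_w$ with zero $o$ and positive element $p$. The axioms are first-order, so
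$$W_\varphi=\{w: I_w\subseteq Y,\ S_\varphi(w)\neq\emptyset\}$$
is $\emptyset$-definable.

By the Fact, the $\emptyset$-definable sets $\bigcup_{w\in W_\varphi}I_w$ cover $Y$ as $\varphi$ varies. By saturation, finitely many formulas $\varphi_1,\dots,\varphi_n$ suffice. For $w\in\bigcup_iW_{\varphi_i}$, take the least $i$ with $w\in W_{\varphi_i}$, and apply $\emptyset$-definable choice to $S_{\varphi_i}(w)$. This gives $I_w$ an operation, a zero and a positive element, all uniformly $\emptyset$-definable from $w$.

These statements descend to $M$ by elementarity. A point of $M$ that is trivial in $\mathbb U$ is trivial in $M$, since a witness of non-triviality would extend to $\mathbb U$. This proves (2). ∎

## 5. Proof that (2) implies (0)

Assume (2) and interpret its families in $\mathbb U$. Call their intervals *members*. The members cover $\mathbb U\setminus E$ for a finite set $E\subseteq M$. In this section all parameter sets and models contain $M$.

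Write $\operatorname{dcl}^*(A)=\operatorname{dcl}(A)\cup\{\pm\infty\}$. A *gap of $A$* is an interval that has its endpoints in $\operatorname{dcl}^*(A)$ and contains no point of $\operatorname{dcl}(A)$. We shall show that there are no gaps.

The boundary points of an $A$-definable set $X\subseteq\mathbb U$ lie in $\operatorname{dcl}(A)$. This has three consequences.

- If $X$ meets a gap of $A$, it contains that gap.
- If $X$ misses $\operatorname{dcl}(A)$, it is a union of gaps of $A$.
- By the Tarski–Vaught test, $\operatorname{dcl}(A)$ is a model if and only if $A$ has no gaps.

The group operations are used only in the next lemma. It is the usual choice argument for group-intervals (compare [EPR, §4]).

**Lemma 3.** *If a member $I$ has its endpoints in $\operatorname{dcl}^*(A)$, then every nonempty $A$-definable $X\subseteq I$ meets $\operatorname{dcl}(A)$. In particular, $I$ meets no gap of $A$.*

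*Proof.* The operation of $I=(-b,b)$, its zero $0$ and its positive element $1$ are $A$-definable. We may assume $0\notin X$. Passing to a subset and using negation, we may assume $X\subseteq(0,b)$.

If $X$ is finite, take its minimum. Otherwise shrink $X$ to an $A$-definable interval $(x,y)$. If $x>0$, pull it back along the increasing bijection $z\mapsto x+z$ from $(0,r(x))$ to $(x,b)$. So we may assume $X=(0,y)$. If $y>1$, take $1$. Otherwise take $y/2$, the unique fixed point of the decreasing involution $u\mapsto y-u$ of $(0,y)$. ∎

**Lemma 4.** *Let $N$ be a model, let $c\in\mathbb U$, and let $d$ lie in a gap $G$ of $Nc$. Then $G\cap\operatorname{dcl}(Ncd)=\{d\}$.*

*Proof.* Write $G=(a,b)$. Since $N$ has no gaps, one endpoint lies outside $\operatorname{dcl}^*(N)$. The statement of Lemma 3 is unchanged by reversing the order, so we may assume that this endpoint is $a$. By exchange, $\operatorname{dcl}(Nc)=\operatorname{dcl}(Na)$.

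Suppose $d'\in G\cap\operatorname{dcl}(Nad)$ and $d'\ne d$. By exchange, $d$ and $d'$ are interdefinable over $Na$, so we may assume $d'<d$. Write $d'=m(a,d)$ with $m:\mathbb U^2\to\mathbb U$ definable over $N$. The $Na$-definable set $\{y:a<m(a,y)<y\}$ contains $d$, so it contains $G$.

Lemma 1, over $N$, now gives $J$, $f$ and $C$. Since $a\notin N$, we may shrink $J$ so that it misses $E$. Since $G$ is a gap, $G\subseteq J$ and $f(a)\ge b$.

*Case 1: $b\in J$.* Since $f(b)>b$, continuity gives $a'\in G$ with $f(a')>b$. For all $y\in(a',b)$,
$$a<m(a,y)<m(a',y)<m(a',b)<b.$$
The function $m(a,\cdot)$ is increasing on $G$, so $\sup_{y\in G}m(a,y)$ lies in $G$. This point is $Na$-definable, a contradiction.

*Case 2: $b\notin J$.* Then $b=\sup J\in\operatorname{dcl}^*(N)$. The $N$-definable set $\{x\in J:f(x)\ge b\}$ contains $a$, so it contains some $x_0\in N$. As $N$ misses $[a,b)$, we have $x_0<a$.

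The function $g=m(x_0,\cdot)$ on $(x_0,b)$ is $N$-definable, continuous and strictly increasing. It therefore maps $G$ onto a gap of $Na$, namely
$$g(G)=(g(a),b'),\qquad b'=\sup g\in\operatorname{dcl}^*(N).$$
We have $x_0<g(a)<a$, and $a$ lies in no gap of $Na$. Hence $x_0<b'\le a$. So $b'\in J\cap N$, and in particular $b'\notin E$.

Since $N$ is a model, $b'$ lies in a member with endpoints in $\operatorname{dcl}^*(N)$. That member meets the gap $g(G)$, contrary to Lemma 3. ∎

**Lemma 5.** *If $N$ is a model and $c\in\mathbb U$, then $Nc$ has no gaps.*

*Proof.* We first note that, for all $x,y\in\mathbb U$:

> (∗) If $y$ lies in a gap of $Nx$, then no member has $y$ as one endpoint and its other endpoint in $\operatorname{dcl}^*(Nxy)$.

Indeed, such a member would meet the gap. By Lemma 3, the intersection would contain a point of $\operatorname{dcl}(Nxy)$. This point differs from $y$, contrary to Lemma 4.

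Now suppose that $d$ lies in a gap $G$ of $Nc$. Then $d\notin N$, so $d$ lies in some member $I$.

We claim that $d$ is also an endpoint of some member. The set of all finite endpoints of members is $N$-definable. If $d$ is outside this set, then some $N$-definable interval $J\ni d$ contains no endpoint, and so $J\subseteq I$. Since $N$ is a model, $J$ is then contained in a member with endpoints in $\operatorname{dcl}^*(N)$. That member meets $G$, contrary to Lemma 3.

Thus the $Nd$-definable set
$$X=\{t\in\mathbb U\cup\{\pm\infty\}: d\text{ and }t\text{ are the two endpoints of a member}\}$$
is nonempty. By (∗) with $x=c$ and $y=d$, it misses $\operatorname{dcl}^*(Nd)$. So any $t\in X$ lies in a gap of $Nd$. The member with endpoints $t$ and $d$ now contradicts (∗) with $x=d$ and $y=t$. ∎

We can now finish. By Lemma 5, $\operatorname{dcl}(Mx)$ is a model for every $x\in\mathbb U$. By Lemma 5 again, $Mxy$ has no gaps for any $x,y\in\mathbb U$.

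So for all $x<y$ in $\mathbb U\cup\{\pm\infty\}$, some $M$-definable function $h$ satisfies $x<h(x,y)<y$. By saturation, finitely many such functions suffice for all pairs. Taking at each pair the first one that works gives an $M$-definable selector. This proves (0) and completes the proof of the Theorem. ∎

## 6. Remarks

These remarks are not used in the proof.

**A. Why Section 5 is needed.** To prove (2)⇒(3), [DE] picks a member containing a given point $c$. Its left endpoint is taken to be the infimum of the left endpoints of all members containing $c$. Such a member need not exist.

For example, in $(\mathbb Q,<,+,0)$ take $Y=\mathbb Q$ and the family of all bounded intervals $(s,t)$. Give $(s,t)$ the zero $o=(s+t)/2$, the partial operation $x+y-o$ and the positive element $(s+3t)/4$. The infimum is $-\infty$, which is not an endpoint of any member.

This example satisfies (2) with no elements named. Yet $(0,+\infty)$ has no $\emptyset$-definable point, because $x\mapsto2x$ is an automorphism. So the selector in Section 5 can require new parameters. It also follows that (2)⇒(1) fails, as stated, in the parameter-free variant [DE, Theorem 7.2].

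**B. A correct parameter-free version.** The following are equivalent:

- (a) $M$ has a $\emptyset$-definable selector;
- (b) every definable family of nonempty sets has a Skolem function over its own parameters;
- (c) every such family has a choice function over its own parameters;
- (d) condition (2) holds with no elements named, and there is a $\emptyset$-definable assignment of a member $I(x)\ni x$ to each $x\in\bigcup\mathcal Y$.

Section 2 gives the equivalence of (a), (b) and (c). Section 4 and one more use of choice give (a)⇒(d).

Assume (d), and let $x<y$ in $\mathbb U\cup\{\pm\infty\}$. If $x$ or $y$ lies in $\bigcup\mathcal Y$, then $I(x)$ or $I(y)$ meets $(x,y)$. The proof of Lemma 3 then gives a point of $(x,y)$ definable from $x$ and $y$. Otherwise $(x,y)$ contains some $Y\in\mathcal Y$, and hence a $\emptyset$-definable point. Saturation gives (a).

**C. The Theorem implies the existence of local groups.** Let $H:I\times I\to M$ witness that $a$ is non-trivial, in an arbitrary o-minimal $M$. For $x<y$ in $I$, define $m(x,y)$ to be the unique $z\in(x,y)$ such that

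- $H(z,z)=H(x,y)$, if $H$ is monotone in the same direction in both variables;
- $H(x,z)=H(z,y)$, otherwise.

Let $I'\ni a$ be an interval with endpoints in $I$, equipped with all relations definable in $M$. Then $m$ is a selector for $I'$. The point $a$ stays non-trivial in $I'$, as one sees by composing $H$ with the inverse of $H(\cdot,a)$. So (0)⇒(2) puts $a$ in a group-interval. Any proof of the Theorem must therefore quote or reprove this consequence of [PeS].
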